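\documentclass{amsart}
\usepackage{amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ddb}{\sqrt{-1}\partial\bar{\partial}}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Av}{Av}

\title[K\"ahler metrics with bounded curvature and energy]{An elementary
estimate for K\"ahler metrics with bounded curvature and energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short direct proof of Sz\'ekelyhidi's theorem that K\"ahler
  metrics in a fixed class with bounded curvature and bounded
  $I$-functional are uniformly equivalent and bounded in $C^{1,\alpha}$.
  The proof uses the maximum principle, integration by parts and linear
  estimates for the Laplacian, and it gives an explicit bound.
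\end{abstract}
\maketitle

Fix a compact connected K\"ahler manifold $(M,\omega)$ of dimension $n$. To
a K\"ahler metric $\omega_\phi=\omega+\ddb\phi$ one attaches Aubin's
energy~\cite{Aub}
\[ I(\phi)=\int_M\phi\,(\omega^n-\omega_\phi^n)\geqslant 0. \]
The purpose of this note is to give an elementary proof of the following.

\begin{thm}\label{thm:main}
  For each $\alpha\in(0,1)$ there is a constant $A$, depending only on
  $(M,\omega)$ and $\alpha$, such that every K\"ahler metric $\omega_\phi$
  with $|Rm(\omega_\phi)|<K$ satisfies
  \[ \omega_\phi>C^{-1}\omega\quad\text{and}\quad
     \Vert\omega_\phi\Vert_{C^{1,\alpha}(\omega)}<C, \]
  where $C=\exp\big(A(1+K)^{n+1}(1+I(\phi))\big)$.
\end{thm}

Taking $I(\phi)<K$ gives the main theorem of
Sz\'ekelyhidi~\cite[Theorem 1]{Sz}. His proof is by contradiction.
Following Ruan~\cite{Ruan}, it uses $\epsilon$-regularity for harmonic
maps~\cite{SU}, which it combines with the theory of finite energy
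plurisubharmonic functions of Guedj-Zeriahi~\cite{GZ}.
Chen-Darvas-He~\cite{CDH} later showed that a bound on the Ricci curvature
is enough. They use the results of \cite{GZ}, a compactness theorem from
\cite{BBEGZ}, the uniform Skoda theorem~\cite{Zer} and Ko\l odziej's
estimate~\cite{Kol} to bound $\phi$, and then the estimates of
Yau~\cite{Yau} and Chen-He~\cite{CH}. Both proofs pass to a weak limit, so
neither gives the dependence of $C$ on $K$, which was asked for in
\cite{Sz}. Example~\ref{ex} shows that the exponential dependence on
$I(\phi)$ in Theorem~\ref{thm:main} is necessary, and Remark~\ref{rem}
explains how our argument adapts to Ricci curvature bounds.

Our proof plays two inequalities against each other. Write
$\osc\phi=\sup\phi-\inf\phi$. For large $K$, the classical Schwarz lemma
computation gives $\Lambda^{-1}\omega\leqslant\omega_\phi\leqslant
\Lambda\omega$ with
\[ \log\Lambda=2K\osc\phi+\log 3n. \]
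In the other direction, and with no curvature assumption, one integration
by parts against an explicit test function shows that
\[ \osc\phi\leqslant\epsilon\log\Lambda+C_0\epsilon^{-n}(1+I(\phi)) \]
for all small $\epsilon$. With $\epsilon=1/(4K)$ these two bound $\Lambda$.
The $C^{1,\alpha}$ estimate is then a linear problem, because the curvature
is $\bar\partial$ of the Christoffel symbols. No weak limits,
pluripotential theory or regularity theory for nonlinear equations are
needed.

The second inequality is the main point, and it is of the type introduced
by Brezis-Gallou\"et~\cite{BG} in two real dimensions. The test function is
a smoothing of the one used in \cite[Corollary 1.8]{GZ} to show that Lelong
numbers vanish, and the integration by parts is a smooth case of the
Bedford-Taylor comparison principle~\cite{BT}.

The motivation in \cite{Sz} was the Calabi flow~\cite{Cal}
\[ \frac{\partial\phi}{\partial t}=S(\omega_\phi)-\hat S, \]
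in which $S$ denotes scalar curvature and $\hat S$ its mean. For
completeness we also deduce the convergence result
\cite[Theorem 2]{Sz} from Theorem~\ref{thm:main} and the local theory in
\cite{CH}. Versions assuming only a Ricci curvature bound can be found in
He~\cite{He} and in \cite{CDH}.

\begin{thm}\label{thm:flow}
  If the Mabuchi energy of $[\omega]$ is proper, then any Calabi flow in
  $[\omega]$ with uniformly bounded curvature exists for all time and
  converges exponentially fast to a metric of constant scalar curvature.
\end{thm}

\section{Background}\label{sec:background}
We write $\Delta=\tr_\omega\ddb$ and $V=\int_M\omega^n$. The curvature of a
metric is measured using that metric, and all we use about the norm $|Rm|$
is that it bounds the components in a unitary frame.

\subsection*{The Schwarz lemma}
The next result is the inequality of Chern and Lu~\cite{Chern,Lu}, combined
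with the maximum principle in the manner of Aubin and Yau~\cite{Aub2,Yau}.
We include the proof. Let $g,g'$ be the metric tensors of
$\omega,\omega_\phi$, and let $\nabla$ be the $(1,0)$-part of the
connection of $g$.

\begin{prop}\label{prop:schwarz}
  Suppose that $|Rm(\omega)|\leqslant K$ and $|Rm(\omega_\phi)|\leqslant
  K$, where $K>0$, and let $\Lambda=3n\,e^{2K\osc\phi}$. Then
  \[ \Lambda^{-1}\omega\leqslant\omega_\phi\leqslant\Lambda\omega
     \quad\text{and}\quad
     \int_M|\nabla g'|_g^2\,\omega^n\leqslant 2K\Lambda^3V. \]
\end{prop}

\begin{proof}
  Let $u=\tr_\omega\omega_\phi=n+\Delta\phi$. At a given point take normal
  coordinates for $g$ in which $g'$ is diagonal, with entries $\lambda_i$.
  The coordinate formula for the curvature tensors $R,R'$ of $g,g'$ gives
  \[ \Delta u=Q+\sum_{i,k}\big(\lambda_iR_{i\bar ik\bar k}
     -R'_{i\bar ik\bar k}\big),\qquad
     Q=\sum_{i,k,p}\lambda_p^{-1}|\partial_kg'_{i\bar p}|^2. \]
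  Since $|R_{i\bar ik\bar k}|\leqslant K$ and
  $|R'_{i\bar ik\bar k}|\leqslant K\lambda_i\lambda_k$, we have
  \begin{equation}\label{eq:CL}
    \Delta u\geqslant Q-nKu-Ku^2.
  \end{equation}
  By Cauchy-Schwarz,
  $|\partial u|^2=\sum_k|\sum_p\partial_kg'_{p\bar p}|^2\leqslant uQ$. Hence
  $\Delta\log u\geqslant-nK-Ku$, and so
  \[ \Delta(\log u+2K\phi)\geqslant K(u-3n). \]
  Thus $u\leqslant 3n$ where $\log u+2K\phi$ is largest, and it follows that
  $u\leqslant\Lambda$ everywhere. This gives
  $\omega_\phi\leqslant\Lambda\omega$. The hypotheses are symmetric in the
  two metrics, so also $\omega\leqslant\Lambda\omega_\phi$. For the last
  claim, integrate \eqref{eq:CL} and use
  $Q\geqslant\Lambda^{-1}|\nabla g'|_g^2$.
\end{proof}

\subsection*{A linear estimate}
Let $B_r\subset\mathbf{C}^n$ be the ball of radius $r$ about the origin.
For $\alpha\in(0,1)$ and any smooth function $f$ on $\overline{B_1}$ we have
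the standard interior estimate
\begin{equation}\label{eq:dbar}
  \Vert f\Vert_{C^\alpha(B_{1/2})}\leqslant c(n,\alpha)
  \Big(\sup_{B_1}|\bar\partial f|+\Vert f\Vert_{L^2(B_1)}\Big).
\end{equation}
Indeed, let $N$ be the fundamental solution of
$\sum_l\partial_l\partial_{\bar l}$, and put
$v=\sum_l\partial_lN*(\mathbf{1}_{B_1}\partial_{\bar l}f)$. First
derivatives of Newtonian potentials of bounded functions are H\"older
continuous with every exponent less than one, so
$\Vert v\Vert_{C^\alpha(B_1)}\leqslant c\sup|\bar\partial f|$. The
difference $f-v$ is harmonic in $B_1$, so its $C^\alpha$ norm on $B_{1/2}$
is bounded by a multiple of its $L^2$ norm on $B_1$.

\subsection*{The Calabi flow}
This subsection is needed only for Theorem~\ref{thm:flow}. The Mabuchi
energy $\mathcal{M}$ of \cite{Mab} is determined up to a constant by
\[ \frac{d}{dt}\mathcal{M}(\omega_{\phi_t})
   =-\int_M\dot\phi_t\,(S(\omega_{\phi_t})-\hat S)\,\omega_{\phi_t}^n. \]
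It is called \emph{proper} if $\mathcal{M}(\omega_\phi)\geqslant
h(I(\phi))$ for all $\phi$, where $h$ is an increasing function tending to
infinity. We use two results of Chen-He~\cite[Theorems 3.2 and 4.1]{CH}.

\begin{prop}\label{prop:CH}
  Fix $\alpha\in(0,1)$.
  \begin{enumerate}
  \item[(a)] For each $L$ there are $T,L'>0$ such that if
    $\omega_{\phi_0}>L^{-1}\omega$ and
    $\Vert\phi_0\Vert_{C^{3,\alpha}}<L$, then the Calabi flow starting at
    $\phi_0$ exists on $[0,T]$, is unique, and satisfies
    $\Vert\phi_T\Vert_{C^{4,\alpha}}<L'$.
  \item[(b)] If $\omega_{\phi_\infty}$ has constant scalar curvature, and
    $\phi_0$ is sufficiently close to $\phi_\infty$ in $C^{3,\alpha}$, then
    the flow starting at $\phi_0$ converges smoothly and exponentially fast
    to a constant scalar curvature metric in $[\omega]$.
  \end{enumerate}
\end{prop}

\section{Proofs of the theorems}
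We begin with the bound for the oscillation. The constants $C_i$ below
depend only on $(M,\omega)$, unless we say otherwise.

\begin{prop}\label{prop:log}
  There are $\epsilon_0\in(0,1)$ and $C_0$, depending only on $(M,\omega)$,
  such that if $0<\omega_\phi\leqslant\Lambda\omega$ with
  $\Lambda\geqslant1$, and $0<\epsilon\leqslant\epsilon_0$, then
  \[ \osc\phi\leqslant\epsilon\log\Lambda+C_0\epsilon^{-n}(1+I(\phi)). \]
\end{prop}

\begin{proof}
  Normalize $\phi$ by $\sup\phi=0$. Since $\Delta\phi>-n$, Green's formula
  at a maximum point gives $\int_M(-\phi)\,\omega^n\leqslant C_1$, and so
  $\int_M(-\phi)\,\omega_\phi^n\leqslant I(\phi)+C_1$.

  Let $\psi\leqslant0$ be any other K\"ahler potential, and put
  $w=\psi-\phi$. The function $w_+=\max(w,0)$ is Lipschitz, so by Stokes'
  theorem
  \[ \int_Mw_+(\omega_\phi^n-\omega_\psi^n)
     =\sum_{j=0}^{n-1}\int_{\{w>0\}}\sqrt{-1}\partial w\wedge\bar\partial w
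     \wedge\omega_\phi^j\wedge\omega_\psi^{n-1-j}\geqslant0. \]
  As $w_+\leqslant-\phi$, we obtain
  \begin{equation}\label{eq:test}
    \int_Mw_+\,\omega_\psi^n\leqslant I(\phi)+C_1.
  \end{equation}

  We choose $\psi$ so that $\omega_\psi^n$ has a definite amount of mass
  very near a minimum point $x$ of $\phi$. Take holomorphic coordinates
  $z\in B_1$ centered at $x$, in which $\beta=\ddb|z|^2$ satisfies
  $C_2^{-1}\beta\leqslant\omega\leqslant C_2\beta$. By compactness $C_2$ can
  be taken independent of $x$. Fix a smooth function $0\leqslant\chi
  \leqslant1$, supported in $B_{1/2}$ and equal to $1$ on $B_{1/4}$, and set
  \[ \psi=\epsilon\chi\log(|z|^2+r^2),\qquad r=\frac{1}{4\sqrt\Lambda}, \]
  extended by zero to $M$. Then $\epsilon\log r^2\leqslant\psi\leqslant0$.
  On $B_{1/4}$ we have
  \[ \ddb\psi\geqslant\frac{\epsilon r^2}{(|z|^2+r^2)^2}\,\beta, \]
  while outside $B_{1/4}$ the second derivatives of $\psi/\epsilon$ are
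  bounded independently of $r$. So $\omega_\psi>0$ for
  $\epsilon\leqslant\epsilon_0$, with $\epsilon_0$ depending only on $C_2$
  and $\chi$. Moreover $\omega_\psi\geqslant\epsilon\beta/(4r^2)$ on $B_r$,
  and $\int_{B_r}\beta^n=(2\pi r^2)^n$. Writing $\Av$ for the Euclidean
  average over $B_r$, we get from \eqref{eq:test} that
  \begin{equation}\label{eq:av}
    I(\phi)+C_1\geqslant(\pi\epsilon/2)^n\Av(w_+)
    \geqslant\epsilon^n\big(\epsilon\log r^2-\Av(\phi)\big).
  \end{equation}
  Finally $\ddb\phi\leqslant C_2\Lambda\beta$, so $\phi-C_2\Lambda|z|^2$ is
  superharmonic, and
  \[ \Av(\phi)\leqslant\phi(x)+C_2\Lambda r^2=-\osc\phi+C_2/16. \]
  Substituting this in \eqref{eq:av} gives
  \[ \osc\phi\leqslant\epsilon\log(16\Lambda)
     +\epsilon^{-n}(I(\phi)+C_1)+C_2/16. \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  At the cost of changing $A$ we may assume that $K\geqslant1/\epsilon_0$
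  and $K\geqslant|Rm(\omega)|$. By Proposition~\ref{prop:schwarz},
  $\Lambda^{-1}\omega\leqslant\omega_\phi\leqslant\Lambda\omega$ with
  $\Lambda=3n\,e^{2K\osc\phi}$. Proposition~\ref{prop:log} with
  $\epsilon=1/(4K)$ then says that
  \[ \osc\phi\leqslant\frac12\osc\phi+\frac{\log3n}{4K}
     +C_0(4K)^n(1+I(\phi)). \]
  Therefore $\osc\phi\leqslant C_3K^n(1+I(\phi))$, and
  \begin{equation}\label{eq:Lambda}
    \log\Lambda\leqslant C_4K^{n+1}(1+I(\phi)).
  \end{equation}

  It remains to bound the derivatives of $g'$. Fix finitely many coordinate
  balls $B_1$, each relatively compact in a chart, such that the smaller
  balls $B_{1/2}$ cover $M$. Call a quantity \emph{controlled} if it is
  bounded by a fixed power of $K\Lambda$, times a constant depending on
  $(M,\omega)$ and $\alpha$. In each ball $g'$ and its inverse are
  controlled in $L^\infty$. The Christoffel symbols of $g'$ satisfy
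  \[ \Gamma^k_{ij}=g'^{k\bar q}\partial_ig'_{j\bar q},\qquad
     \partial_{\bar l}\Gamma^k_{ij}=-g'^{k\bar q}R'_{j\bar qi\bar l}. \]
  So $\Gamma$ is controlled in $L^2(B_1)$ by
  Proposition~\ref{prop:schwarz}, and $\bar\partial\Gamma$ is controlled in
  $L^\infty(B_1)$ by the curvature bound. By \eqref{eq:dbar}, $\Gamma$ is
  controlled in $C^\alpha(B_{1/2})$. The identity
  $\partial_ig'_{j\bar q}=\Gamma^k_{ij}g'_{k\bar q}$ and its conjugate now
  control $g'$, first in $C^1(B_{1/2})$ and then in
  $C^{1,\alpha}(B_{1/2})$. Together with \eqref{eq:Lambda} this proves the
  theorem.
\end{proof}

\begin{ex}\label{ex}
  The rescaled Fubini-Study metrics used in \cite{Sz} also show that $C$
  must grow exponentially with $I(\phi)$. On $\mathbf{P}^n$ let
  $\omega=\ddb\log(1+|z|^2)$, and for $\lambda\geqslant1$ let
  \[ \phi_\lambda=\log\frac{\lambda^{-2}+|z|^2}{1+|z|^2}. \]
  The metric $\omega_{\phi_\lambda}$ is the pullback of $\omega$ by
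  $z\mapsto\lambda z$, so its curvature bound does not depend on $\lambda$.
  We have $I(\phi_\lambda)\leqslant V\osc\phi_\lambda=2V\log\lambda$, and so
  at the origin
  \[ \omega_{\phi_\lambda}=\lambda^2\omega\geqslant
     e^{I(\phi_\lambda)/V}\omega. \]
  Here $I(\phi_\lambda)\to\infty$ as $\lambda\to\infty$, by
  Theorem~\ref{thm:main}.
\end{ex}

\begin{rem}\label{rem}
  Proposition~\ref{prop:log} also replaces the pluripotential theory in
  \cite{CDH}. Assume only that $Ric(\omega_\phi)\leqslant K\omega_\phi$,
  with $K$ large, and let $\sup\phi=0$ and
  $F=\log(\omega_\phi^n/\omega^n)$. Then $\Delta(F+K\phi)\geqslant-C_5K$,
  and $\int_M(F+K\phi)\,\omega^n\leqslant0$ by Jensen's inequality. Green's
  formula gives $F\leqslant C_6K+K\osc\phi$. With
  $u=\tr_\omega\omega_\phi$, the Aubin-Yau inequality~\cite{Aub2,Yau} reads
  \[ \Delta_{\omega_\phi}\log u\geqslant-C_7\tr_{\omega_\phi}\omega
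     -u^{-1}\tr_\omega Ric(\omega_\phi)
     \geqslant-C_7\tr_{\omega_\phi}\omega-K. \]
  If $K\geqslant C_7+1$, then at a maximum of $\log u-K\phi$ we find
  $\tr_{\omega_\phi}\omega\leqslant(n+1)K$. Since
  $u\leqslant ne^F(\tr_{\omega_\phi}\omega)^{n-1}$, it follows that
  $\log u\leqslant C_8K+2K\osc\phi$ on $M$. Taking $\epsilon=1/(4K)$ as
  before, we obtain
  \[ \osc\phi\leqslant C_9K^n(1+I(\phi)),\qquad
     \omega_\phi\leqslant e^{C_{10}K^{n+1}(1+I(\phi))}\omega. \]
  This is an effective form of \cite[Theorem 1.2(i)]{CDH}. If the Ricci
  curvature is bounded below as well, then the lower bound and the
  $C^{1,\alpha}$ bound for $\omega_\phi$ follow, as in \cite{CDH}, from
  \cite[Theorem 5.1]{CH}, which gives them in terms of $\osc\phi$ and
  $\sup|Ric(\omega_\phi)|$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
  Along the flow $\omega_t=\omega_{\phi_t}$ we have
  \begin{equation}\label{eq:mono}
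    \frac{d}{dt}\mathcal{M}(\omega_t)
    =-\int_M(S(\omega_t)-\hat S)^2\,\omega_t^n,
  \end{equation}
  so properness bounds $I(\phi_t)$. By Theorem~\ref{thm:main} and the
  Schauder estimates for $\Delta$, the metrics $\omega_t$ are uniformly
  equivalent to $\omega$, and the potentials
  $\tilde\phi_t=\phi_t-\sup\phi_t$ are bounded in $C^{3,\alpha}$. Applying
  Proposition~\ref{prop:CH}(a) at each time, we see that the flow exists
  for all $t$, and that $\tilde\phi_t$ is bounded in $C^{4,\alpha}$ for
  $t\geqslant T$.

  Since $\mathcal{M}$ is bounded below, the right side of \eqref{eq:mono}
  tends to zero along some sequence $t_j\to\infty$. After passing to a
  subsequence, $\tilde\phi_{t_j}$ converges in $C^4$ to a K\"ahler potential
  $\phi_\infty\in C^{4,\alpha}$ with $S(\omega_{\phi_\infty})=\hat S$, which
  is smooth by elliptic regularity. For large $j$,
  Proposition~\ref{prop:CH}(b) applies to the flow starting at
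  $\tilde\phi_{t_j}$, and this gives the exponential convergence.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aub2} T. Aubin, \emph{\'Equations du type Monge-Amp\`ere sur les
vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Sci. Math. (2) \textbf{102}
(1978), 63--95.

\bibitem{Aub} T. Aubin, \emph{R\'eduction du cas positif de l'\'equation de
Monge-Amp\`ere sur les vari\'et\'es k\"ahl\'eriennes compactes \`a la
d\'emonstration d'une in\'egalit\'e}, J. Funct. Anal. \textbf{57} (1984),
143--153.

\bibitem{BT} E. Bedford and B. A. Taylor, \emph{A new capacity for
plurisubharmonic functions}, Acta Math. \textbf{149} (1982), 1--40.

\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and
A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on
log Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019), 27--89.

\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger
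evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on
Differential Geometry, Ann. of Math. Stud. \textbf{102}, Princeton Univ.
Press, 1982, 259--290.

\bibitem{CDH} X. X. Chen, T. Darvas and W. Y. He, \emph{Compactness of
K\"ahler metrics with bounds on Ricci curvature and $\mathcal{I}$
functional}, Calc. Var. Partial Differential Equations \textbf{58} (2019);
arXiv:1712.05095.

\bibitem{CH} X. X. Chen and W. Y. He, \emph{On the Calabi flow}, Amer. J.
Math. \textbf{130} (2008), 539--570; arXiv:math/0603523.

\bibitem{Chern} S.-S. Chern, \emph{On holomorphic mappings of hermitian
manifolds of the same dimension}, Proc. Sympos. Pure Math. \textbf{11},
Amer. Math. Soc., 1968, 157--170.

\bibitem{GZ} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere
energy of quasiplurisubharmonic functions}, J. Funct. Anal. \textbf{250}
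(2007), 442--482.

\bibitem{He} W. Y. He, \emph{On the convergence of the Calabi flow}, Proc.
Amer. Math. Soc. \textbf{143} (2015), 1273--1281.

\bibitem{Kol} S. Ko\l odziej, \emph{The complex Monge-Amp\`ere equation},
Acta Math. \textbf{180} (1998), 69--117.

\bibitem{Lu} Y.-C. Lu, \emph{Holomorphic mappings of complex manifolds},
J. Differential Geom. \textbf{2} (1968), 299--312.

\bibitem{Mab} T. Mabuchi, \emph{K-energy maps integrating Futaki
invariants}, Tohoku Math. J. \textbf{38} (1986), 575--593.

\bibitem{Ruan} W.-D. Ruan, \emph{On the convergence and collapsing of
K\"ahler metrics}, J. Differential Geom. \textbf{52} (1999), 1--40.

\bibitem{SU} R. Schoen and K. Uhlenbeck, \emph{A regularity theory for
harmonic maps}, J. Differential Geom. \textbf{17} (1982), 307--335.

\bibitem{Sz} G. Sz\'ekelyhidi, \emph{Remark on the Calabi flow with bounded
curvature}, arXiv:1209.2649.

\bibitem{Yau} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler
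manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math.
\textbf{31} (1978), 339--411.

\bibitem{Zer} A. Zeriahi, \emph{Volume and capacity of sublevel sets of a
Lelong class of plurisubharmonic functions}, Indiana Univ. Math. J.
\textbf{50} (2001), 671--703.

\end{thebibliography}

\end{document}
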